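\documentclass[11pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dom}{dom}
\newcommand{\M}{\mathcal M}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Pin}{\Pi^{\mathrm{in}}}
\newcommand{\Pout}{\Pi^{\mathrm{out}}}
\newcommand{\er}{\varepsilon}

\begin{document}

\title{\bf Bound states and super-homoclinic orbits of coupled nonlinear Schr\"odinger systems without a transversality hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the cubic coupled nonlinear Schr\"odinger system on the line has infinitely many real bound states whenever its coefficients and its two frequencies are positive. Bakrani obtained this conclusion for $\omega_1<\omega_2<4\omega_1$, assuming that the bouquet of four elementary pulses has a transverse super-homoclinic orbit. We also determine the orbits trapped near a nondegenerate bouquet for all $\omega_1<\omega_2$, including the resonance $\omega_2=4\omega_1$. Away from this resonance, and for all but countably many positive couplings, we prove that super-homoclinic orbits exist and that there are bound states with arbitrarily long coded trains of bumps in both tails.
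\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the cubic coupled nonlinear Schr\"odinger (CNLS) system
\begin{equation}\label{cnls}
\begin{aligned}
i\Psi_t+\Psi_{xx}+(\mu_1|\Psi|^2+\beta|\Phi|^2)\Psi&=0,\\
i\Phi_t+\Phi_{xx}+(\beta|\Psi|^2+\mu_2|\Phi|^2)\Phi&=0,
\end{aligned}
\end{equation}
with $\mu_1,\mu_2>0$. A \emph{bound state} with frequencies $\omega_1,\omega_2>0$ is a nonzero solution $(e^{i\omega_1t}\psi(x),e^{i\omega_2t}\phi(x))$ whose profiles are real and vanish at infinity. We count bound states up to translations and signs. There are always the elementary ones, in which one profile is zero and the other is a signed $\sech$ pulse. We ask how many others there are when all five parameters are fixed.

Bakrani \cite{Bak} gave a mechanism that produces infinitely many. It requires $\omega_1<\omega_2<4\omega_1$, the nonvanishing of eight coefficients, and a transverse intersection of two invariant manifolds. The last hypothesis is not verified there for any CNLS system. For attractive coupling we obtain infinitely many bound states without any of the three.

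\paragraph{The spatial equation.}
Order the frequencies so that $r=\sqrt{\omega_2/\omega_1}\ge1$, and put $\gamma=1/r$ and $(\lambda_1,\lambda_2)=(1,r)$. From now on $t$ denotes the rescaled position $\sqrt{\omega_1}\,x$. The functions $q=(\psi,\phi)/\sqrt{\omega_1}$ and $p=q'$ satisfy
\begin{equation}\label{ode}
q_i''=(\lambda_i^2-f_i)q_i,\qquad f_1=\mu_1q_1^2+\beta q_2^2,\quad f_2=\beta q_1^2+\mu_2q_2^2 .
\end{equation}
Bound states are the orbits homoclinic to the origin $O$. They lie in the energy level
\begin{equation}\label{energy}
\M=\Bigl\{\textstyle\sum_{i}\bigl(p_i^2-(\lambda_i^2-\tfrac12f_i)q_i^2\bigr)=0\Bigr\}.
\end{equation}
The elementary pulses give four loops $\Gamma_{1\pm},\Gamma_{2\pm}$. Their union is the \emph{bouquet} $B$, and $\bar B=B\cup\{O\}$. An orbit is \emph{super-homoclinic} if in each time direction it approaches $\bar B$ without tending to $O$.

\begin{thmA}[Informal: the bouquet for all $r>1$]
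The orbits trapped near a nondegenerate bouquet alternate between the two pairs of loops if $r<2$, and follow only $\Gamma_{2\pm}$ if $r>2$. In both cases they form two-dimensional manifolds. If $r=2$ there are none.
\end{thmA}

\begin{thmB}[Informal: multiplicity]
For every $\beta>0$ and all frequencies there are infinitely many bound states.
\end{thmB}

\begin{thmC}[Informal: super-homoclinic orbits]
If $r\ne1,2$, then for all but countably many $\beta>0$ there is a super-homoclinic orbit, and there are bound states that begin and end with arbitrarily long trains of elementary pulses.
\end{thmC}

\paragraph{Relation to earlier work.}
Shilnikov and Turaev \cite{ST} developed the bouquet mechanism for $r=1$, and Bakrani \cite{Bak} did so for $1<r<2$. In that range Theorem A is Bakrani's result, with three of his eight nonvanishing conditions removed. For $r>2$, Bakrani, Lamb and Turaev \cite{BLT} constructed the invariant manifolds of the figure-eight $\Gamma_{2\pm}$. What Theorem A adds there is that the other two loops trap nothing further. The resonance $r=2$ is left open in \cite{Bak}. In \cite{Bak,BLT} a super-homoclinic orbit is a hypothesis, so our main contributions are Theorems B and C.

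In the integrable case $\mu_1=\mu_2=\beta$ the bound states are known explicitly; see \cite{GLW}. For other parameters, multi-pulse states have been constructed by tail matching \cite{Yang,CY}, and vector states by bifurcation from an elementary pulse \cite{YY}. Berti and Bolle \cite{BB} obtained infinitely many homoclinic orbits to a real saddle under nondegeneracy and geometric conditions on two given ones. We know of no earlier result covering all positive parameters.

Two of our arguments adapt known ideas. Lemma~\ref{minimal} is a geometric counterpart of the theorem that recurrent eventually dendric shifts are minimal \cite{DP}. The crosscut argument in Lemma~\ref{action} is that of Cartwright and Littlewood \cite{CL}, as applied to unstable branches by Mather \cite{Mather} and by Oliveira and Contreras \cite{OC}. We add to it the value of the action at the fixed point.

\section{Abstract homoclinic setting and main results}

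Theorem A holds in the setting of \cite{Bak}. Take a $C^\infty$ system
\[
\dot u_i=-\lambda_iu_i+\cdots,\qquad \dot v_i=\lambda_iv_i+\cdots\qquad(i=1,2)
\]
that commutes with both reflections $(u_i,v_i)\mapsto-(u_i,v_i)$. Let it have a reflection-invariant $C^\infty$ first integral $H=u_1v_1-\kappa u_2v_2+\cdots$, where $\kappa$ is a nonzero real number, and put $\M=\{H=0\}$.

\begin{assumption}\label{A1}
The $(u_i,v_i)$-plane contains homoclinic orbits $\Gamma_{i\pm}$, for $i=1,2$. Signs are chosen so that $\Gamma_{i+}$ is asymptotic to the positive $v_i$- and $u_i$-axes.
\end{assumption}

We use the coordinates of Section~\ref{local} in a small \emph{box} $|u_i|,|v_i|\le\delta$. The loops of type $i$ cross the sections $\Pout_i=\{|v_i|=\delta\}$ and $\Pin_i=\{|u_i|=\delta\}$ of $\M$. The other pair $(u_j,v_j)$ gives coordinates on them. We write it as $(\xi,\eta)$ on $\Pout_i$ and as $(x,y)$ on $\Pin_i$. The global map along $\Gamma_{i\pm}$ is odd:
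\begin{equation}\label{global}
(x,y)=(a_i\xi+b_i\eta,\;c_i\xi+d_i\eta)+O(|\xi|^3+|\eta|^3).
\end{equation}
Its determinant is positive by Liouville's formula.

\begin{assumption}\label{A2}
We have $r>1$ and $a_2b_2c_2d_2\ne0$. If $r<2$, then also $d_1\neq0$.
\end{assumption}

Given a neighborhood $U$ of $\bar B$ in $\M$, call a point \emph{backward trapped} if its backward semiorbit stays in $U$ and does not tend to $O$.

\begin{thmA}[Trapped dynamics]
Let Assumptions~\ref{A1} and~\ref{A2} hold and let $U$ be small. If $r=2$, no point is backward trapped. If $r\ne2$, the backward trapped points approach $\bar B$ and form the set $W^u_\loc(B)\setminus B$, where $W^u_\loc(B)$ is a two-dimensional $C^1$ manifold with the following properties.
\begin{enumerate}
\item[(i)] If $r<2$, it is tangent to $W^u(O)$ along $\Gamma_{1\pm}$ and transverse to it along $\Gamma_{2\pm}$. Its orbits alternate between the two types of loops. The relative sign of consecutive loops of type $1$ is $\sgn c_2$, and that of consecutive loops of type $2$ is $\sgn(\kappa d_1a_2c_2)$.
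\item[(ii)] If $r>2$, it is tangent to $W^u(O)$ along $\Gamma_{2\pm}$. Its orbits follow only these loops, and consecutive loops have relative sign $\sgn(\kappa b_2d_2)$.
\end{enumerate}
The same holds in forward time, with stable manifolds and with $(b_2,c_2)$ replaced by $(-c_2,-b_2)$.
\end{thmA}

We call these rules the \emph{unstable} and \emph{stable codes}. We write $W^{u}(B)$ and $W^s(B)$ for the unions of the orbits through $W^{u}_\loc(B)\setminus B$ and $W^{s}_\loc(B)\setminus B$.

System \eqref{ode} has the above form with $\kappa=-r^2$, where $q_i=u_i+v_i$ and $p_i=\lambda_i(v_i-u_i)$ to first order. For $\beta>0$ define $\nu_i>0$ by $\nu_i(\nu_i+1)=2\beta/\mu_i$. Section~\ref{section} shows that, for $r>1$, Assumption~\ref{A2} means
\begin{equation}\label{nondeg}
\nu_2,\ \nu_2\pm\gamma\notin\mathbb Z,\qquad\text{and}\qquad \nu_1-r\notin\{0,1,2,\dots\}\ \text{ if }r<2 .
\end{equation}
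This excludes a discrete set of couplings. The next theorem needs no such condition.

\begin{thmB}[Multiplicity]
For all $\omega_1,\omega_2,\mu_1,\mu_2,\beta>0$, system \eqref{cnls} has infinitely many bound states with both components nonzero.
\end{thmB}

\begin{thmC}[Super-homoclinic orbits and multi-bump states]
Fix $\mu_1,\mu_2>0$ and $r>1$ with $r\ne2$. For all but countably many $\beta>0$, condition \eqref{nondeg} holds and:
\begin{enumerate}
\item[(i)] System \eqref{ode} has a super-homoclinic orbit.
\item[(ii)] For every $N$ and every neighborhood $U$ of $\bar B$ there is a bound state with an initial half-orbit in $U$ containing $N$ consecutive loops that obey the unstable code, and a later, final half-orbit in $U$ containing $N$ consecutive loops that obey the stable code.
\end{enumerate}
\end{thmC}

Part (ii) is the concluding assertion of \cite[Theorem C]{Bak}, without the intersection hypothesis. By Theorem A, part (i) fails at $r=2$ whenever \eqref{nondeg} holds. We do not prove that the super-homoclinic orbit is transverse, or that the states in (ii) shadow one fixed central passage. We do not identify the countable exceptional set, and our global arguments do not apply to $\beta<0$.

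\paragraph{Method and organization.}
Section~\ref{local} gives one description of the passage near $O$ for every $r$, and Section~\ref{loops} deduces Theorem A. In Section~\ref{section}, a discontinuous Lyapunov function shows that the zeros of $q_1q_2$ form a global cross-section when $\beta>0$. Its return map preserves a finite area. If there were finitely many bound states, all orbits would have the same patterns of zeros; Section~\ref{proofB} rules this out. Section~\ref{proofC} shows that if there is no super-homoclinic orbit, then some periodic orbit has exactly the action of a cycle of loops. This can happen for only countably many $\beta$. The appendices contain one computation and the case of equal frequencies.

\section{Local analysis near the equilibrium}\label{local}

\subsection{Normal form and Shilnikov coordinates}

We use the equivariant Sternberg--Chen theorem \cite{BK}: if two $C^\infty$ vector fields with a hyperbolic zero commute with a compact linear group, then an equivariant formal conjugacy between them is realized by an equivariant local $C^\infty$ conjugacy.

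Give $u_i$ and $v_i$ the weight $\lambda_i$, and call a monomial \emph{balanced} if its $u$-weight equals its $v$-weight. The balanced invariant polynomials form a finitely generated ring. The resonant equivariant polynomial fields form a finitely generated module over it. Applying Borel's theorem to the Poincar\'e--Dulac normal form, we may therefore assume that the nonlinear part of the system is a finite sum of resonant monomials whose coefficients are smooth functions of balanced monomials. The coordinate change is equivariant and tangent to the identity.

Consider an orbit that stays in the box for $0\le t\le\tau$. It is determined by $\tau$, $u^0=u(0)$ and $v^\tau=v(\tau)$ \cite[Chapter 2]{SSTC}. Put
\[
s=e^{-\tau},\qquad \tilde u_i=e^{\lambda_it}u_i,\qquad \tilde v_i=e^{\lambda_i(\tau-t)}v_i .
\]
The letter $\er$ denotes any function that is $O(\tau s)$, together with its first derivatives in $(t,\tau,u^0,v^\tau)$.

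\begin{lem}\label{bvp}
For $r\ge1$, large $\tau$ and $0\le t\le\tau$,
\begin{equation}\label{traj}
\begin{aligned}
\tilde u_1&=(1+\er)u_1^0+\er s^{2r-2}v_1^\tau,&\qquad \tilde u_2&=u_2^0+\er,\\
\tilde v_1&=(1+\er)v_1^\tau+\er s^{2r-2}u_1^0,& \tilde v_2&=v_2^\tau+\er .
\end{aligned}
\end{equation}
If the orbit lies in $\M$, then
\begin{equation}\label{constraint}
u_1^0v_1^\tau=\kappa s^{r-1}(u_2^0v_2^\tau+\er).
\end{equation}
\end{lem}

\begin{proof}
A resonant monomial $u_1^av_1^bu_2^cv_2^d$ in $\dot u_i$ has $b+rd=a+rc-\lambda_i$. In the equation for $\tilde u_i$ it becomes the same monomial in the new variables, multiplied by $s^{b+rd}$. By the symmetries, $b=d=0$ occurs only in the linear term, so this exponent is at least $1$. If $i=1$ and $a=0$, then $c-d$ is even and positive, and the exponent is at least $2r-1$. The equations for $\tilde v_i$ are analogous.

Thus the new vector field is $O(s)$ with all its derivatives. Moreover $(\tilde u_1,\tilde v_1)$ satisfies a linear system with diagonal entries $O(s)$ and off-diagonal entries $O(s^{2r-1})$. Integrating over $[0,\tau]$ and solving for $\tilde v(0)$ gives \eqref{traj}.

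The Taylor series of a first integral of a normal form is invariant under the linear flow, so it consists of balanced monomials. Those not divisible by $u_1v_1$ or $u_2v_2$ are $u_1^av_2^d$ and $v_1^au_2^d$ with $d\ge2$. They are $O(s^{2r})$ along the orbit. Evaluate $H$ at $t=\tau/2$. There $|(u,v)|=O(s^{1/2})$, so a Taylor remainder of high order is negligible. By \eqref{traj},
$H=(1+\er)s\,u_1^0v_1^\tau-\kappa s^r(u_2^0v_2^\tau+\er)$.
\end{proof}

The proof also shows that $W^s_\loc(O)=\{v=0\}$ and $W^u_\loc(O)=\{u=0\}$, and that the flow on each is linear.

\subsection{The local passages}

We now consider sequences of orbits in $\M\setminus W^s_\loc(O)$, and $\tau\to\infty$ is the time of exit from the box. Thus $\max_i|v_i^\tau|=\delta$. The orbits \emph{leave along} a loop if their exit points converge to it. We write $X\sim Y$ if $X/Y\to1$, and $X\asymp Y$ if $|X/Y|$ is bounded above and away from zero.

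\begin{lem}\label{passage}
Let $r>1$.
\begin{enumerate}
\item[(a)] If the initial points converge to a point of $W^s_\loc(O)$ with $u_1\ne0$, the orbits leave along $\Gamma_{2\sigma'}$, where
\[
v_2(0)\sim\sigma'\delta s^r,\qquad \xi\sim su_1^0,\qquad \eta=\kappa s^{r-1}(\sigma'\delta u_2^0+\er)/u_1^0 .
\]
\item[(b)] If they lie on $\Pin_2$, with $u_2=\sigma\delta$ and $(x,y)\to0$, then $y\sim sv_1^\tau$. Put $Q=|x|/|y|^{r-1}$. If $Q\to\infty$, the orbits leave along $\Gamma_{2\sigma'}$, where
\[
xy\sim\kappa\sigma\sigma'\delta^2s^r,\qquad \xi\sim sx,\qquad \eta\sim y/s .
\]
If $Q\to0$, they leave along $\Gamma_{1\sigma'}$, where
\[
y\sim\sigma'\delta s,\qquad \xi\sim\sigma\delta s^r,\qquad \eta=\sigma\sigma'\kappa^{-1}xs^{1-r}+\er .
\]
If $Q\asymp1$, the exit points stay away from $B$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), equation \eqref{constraint} gives $v_1^\tau\to0$, and the formulas are those of Lemma~\ref{bvp}. In (b), either $|v_1^\tau|=\delta$, or $|v_2^\tau|=\delta$ and $s^{r-1}\asymp xv_1^\tau$. In the second case both cross terms in \eqref{traj} are negligible. In either case $y\sim sv_1^\tau$. Then \eqref{constraint} reads
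$|\kappa|\delta|v_2^\tau|=(1+o(1))|v_1^\tau|^rQ+o(1)$.
This gives the three alternatives, and Lemma~\ref{bvp} gives the formulas.
\end{proof}

\section{Dynamics near the homoclinic loops}\label{loops}

From here on we identify points related by the two reflections, except when we discuss signs. On $\Pin_2$ put $w=x/y$ and $\ell=-\log|y|$. Let $T$ be the first return map to $\Pin_2$ along the bouquet. Define
\[
(w_*,w_0)=(a_2/c_2,\;b_2/d_2)\ \text{ if }r<2,\qquad (w_*,w_0)=(b_2/d_2,\;a_2/c_2)\ \text{ if }r\ge2 .
\]
Under Assumption~\ref{A2} these two numbers are distinct and nonzero.

\begin{lem}\label{return}
Let $r\ne2$, and let $w$ range over a compact subset of $\mathbb R\setminus\{0\}$. Then $T$ is defined for large $\ell$, and
\begin{equation}\label{T}
T(w,\ell)=\bigl(w_*,\ |1-2\gamma|\,\ell+\varphi(w)\bigr)+o(1)\qquad(\ell\to\infty),
\end{equation}
where $\varphi$ is smooth and the error tends to zero with its first derivatives. If $r>2$, only $b_2d_2\neq0$ is needed.
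\end{lem}

\begin{proof}
Let $r>2$. Then $Q\to\infty$, and Lemma~\ref{passage}(b) gives
\[
|\eta|\sim\mathrm{const}\cdot|w|^{-\gamma}|y|^{1-2\gamma},\qquad \xi/\eta\sim ws^2 .
\]
Applying \eqref{global} gives \eqref{T}.

Let $r<2$. Then $Q\to0$, and the orbit leaves along a loop of type $1$ with $|\eta|\sim\mathrm{const}\cdot|w||y|^{2-r}$ and $\xi/\eta=O(s^{2r-2})$. It reaches $\Pin_1$ at a point with $y_1\sim d_1\eta$ and $x_1=O(y_1)$. For the next passage, Lemma~\ref{passage}(a) gives $|\xi'|\sim\mathrm{const}\cdot|y_1|^\gamma$ and $\eta'/\xi'=O(\tau's'^{\,r-1})$. Again \eqref{global} gives \eqref{T}.

For the derivatives, take logarithms of the relations \eqref{traj} and \eqref{constraint} used in each passage. They form a nonsingular linear system for $\tau$ and the logarithm of the larger exit coordinate. Its error terms, and the ratio of the two exit coordinates, are exponentially small in $\ell$, together with their derivatives in these variables. The implicit function theorem gives the $C^1$ estimate.
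\end{proof}

Let $K=\{|w-w_*|\le\epsilon,\ \ell\ge L\}$, with $\epsilon$ small and $L$ large. By \eqref{T}, the map $T$ takes each $\epsilon$-Lipschitz graph $w=W(\ell)$ in $K$ over another such graph. It contracts in the $w$-direction by a factor $o(1)$, and its derivative along the graphs is bounded below. The graph transform and the $C^1$ section theorem \cite{HPS} give an invariant $C^1$ graph $\mathcal C_\loc$, with $W\to w_*$ and $W'\to0$ as $\ell\to\infty$. A point with $j$ preimages in $K$ lies within distance $2^{-j}$ of $\mathcal C_\loc$. Hence $\mathcal C_\loc$ is exactly the set of points whose backward $T$-orbit stays in $K$.

\begin{proof}[Proof of Theorem A]
By Lemma~\ref{passage}(a), a loop of type $1$ is followed by one of type $2$. So a trapped orbit visits $\Pin_2$ infinitely often. Call a visit \emph{good} if $w$ is near $w_*$ or $w_0$. By \eqref{global}, this holds when $\xi/\eta$ or $\eta/\xi$ was small on $\Pout_2$. After a good visit the orbit leaves $U$. For $r=2$ this is because $Q\asymp1$. For $r\ne2$ it is because the orbit enters $K$, where $\ell$ decreases geometrically. Thus a forward trapped orbit has no good visit.

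As $U$ shrinks, Lemma~\ref{passage} gives three ways of reaching a good visit.
\begin{itemize}
\item A passage from type $2$ to type $2$ has $\xi/\eta\sim ws^2\asymp x^2s^{2-r}$. The next visit is good if $r\le2$, or if $w$ is bounded.
\item If $r\ge2$, a passage from type $1$ to type $2$ has $\eta=o(\xi)$, so the next visit is good.
\item If $r<2$ and $|w|$ is bounded below, a passage from type $2$ to type $1$ has $\xi=o(\eta)$. The next visit is good, as in the proof of Lemma~\ref{return}.
\end{itemize}
So no orbit is forward trapped if $r=2$. At every visit of a forward trapped orbit, $y/x$ is small if $r>2$, and $x/y$ is small if $r<2$.

Now reverse time and exchange $u$ with $v$. This exchanges $(x,y)$ with $(\eta,\xi)$, and replaces $(a_i,b_i,c_i,d_i)$ by a positive multiple of $(a_i,-c_i,-b_i,d_i)$. The assumptions are preserved. Hence no orbit is backward trapped if $r=2$. Otherwise every visit of a backward trapped orbit lies in $K$, and therefore on $\mathcal C_\loc$.

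Along $\mathcal C_\loc$ we have $dx/dy=W-W'\to w_*$. So its two symmetric copies join to a $C^1$ curve through the section origin. For $r<2$, the estimates in Lemma~\ref{return} show in the same way that its image on $\Pin_1$ is a $C^1$ curve tangent to $(b_1,d_1)$. Flowing these curves gives $W^u_\loc(B)$. Since $W^u(O)\cap\Pin_i$ is tangent to $(b_i,d_i)$, the tangency statements follow. The codes are read from the signs in Lemma~\ref{passage}.
\end{proof}

\section{A global cross-section}\label{section}

In the rest of the paper we consider \eqref{ode} with $\beta>0$, so that $\M$ is compact. The system is reversible under $R(q,p)=(q,-p)$. In the box, $q_i$ and $p_i/\lambda_i$ equal $u_i+v_i$ and $v_i-u_i$ up to $O(|(u,v)|^2(|u_i|+|v_i|))$. Also $q_ip_i$ is strictly increasing there, off the invariant planes. So each $q_i$ vanishes at most once during a passage.

The transverse variational equation along $\Gamma_{2\pm}$ is
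\begin{equation}\label{PT}
\chi''=\bigl(1-r^2\nu_2(\nu_2+1)\sech^2rt\bigr)\chi .
\end{equation}
For $r>1$ it has solutions $\chi_\pm=e^{\pm t}(1+O(e^{2rt}))$ as $t\to-\infty$. They correspond to $\xi=0$ and $\eta=0$, respectively. The classical hypergeometric solution \cite[\S\S23, 25]{LL} gives $b_2=-c_2=\sin\pi\nu_2/\sin\pi\gamma$ and, up to positive factors,
\[
d_2=\frac{\Gamma(\gamma)\Gamma(1+\gamma)}{\Gamma(\gamma-\nu_2)\Gamma(1+\gamma+\nu_2)},\qquad
a_2=\frac{\Gamma(-\gamma)\Gamma(1-\gamma)}{\Gamma(-\gamma-\nu_2)\Gamma(1-\gamma+\nu_2)} .
\]
Likewise $d_1=0$ exactly when the equation along $\Gamma_{1\pm}$ has a decaying solution, that is, when $\nu_1-r\in\{0,1,\dots\}$. This proves \eqref{nondeg}. We take $\delta$ so small that the finitely many zeros of $\chi_\pm$ lie outside the box, and likewise for the solution with $\xi=0$ along $\Gamma_{1\pm}$.

A \emph{node of type $i$} is a zero of $q_i$ on an orbit in $\M\setminus\bar B$. Nodes are simple zeros, and \eqref{energy} shows that the two types never coincide. The types of consecutive nodes form a \emph{word} in the letters $1,2$.

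\begin{lem}\label{notrap}
A semiorbit in $\M\setminus\bar B$ without nodes tends to $O$.
\end{lem}

\begin{proof}
By reversibility it suffices to treat a forward semiorbit. Put $m_i=p_i/q_i$ and $h_i=\lambda_i^2-\frac12f_i-m_i^2$. By \eqref{energy}, $q_1^2h_1=-q_2^2h_2$; call this quantity $h$. Differentiation gives
\[
m_i'=h_i-\tfrac12f_i,\qquad h'=\beta q_1^2q_2^2(m_1-m_2).
\]
Let $m=m_1$ where $h<0$ and $m=m_2$ where $h>0$. The zeros of $h$ are isolated unless $h\equiv0$, in which case we take $m=m_1$.

Between the zeros of $h$ we have $m'\le-\frac12\min_if_i\le-c|q|^2$ with $c>0$. When $h$ turns positive we have $m_1\ge m_2$, and when it turns negative we have $m_2\ge m_1$. So every jump of $m$ is downward. On the other hand $m_i\ge-\lambda_i$, since otherwise $m_i'\le\lambda_i^2-m_i^2$ would force a node. Hence $\int^\infty|q|^2\,dt<\infty$. As all derivatives of $q$ are bounded, $(q,p)\to O$.
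\end{proof}

Modulo reflections, the nodes of type $1$ form a disc $\Sigma_1$, namely the interior of $\Gamma_{2+}$ in the $(q_2,p_2)$-plane. Similarly $\Sigma_2$ is the interior of $\Gamma_{1+}$. Their areas are the actions $\int|p|^2dt$ of the loops:
\begin{equation}\label{areas}
|\Sigma_1|=A_2=\frac{4r^3}{3\mu_2},\qquad |\Sigma_2|=A_1=\frac4{3\mu_1}.
\end{equation}
Let $\Sigma=\Sigma_1\sqcup\Sigma_2$, and let $P$ take a node to the next one. It is an analytic diffeomorphism between open subsets of $\Sigma$, and it preserves $dp\wedge dq$.

Let $S_j=\dom P^j\setminus\dom P^{j+1}$ be the set of nodes with exactly $j$ successors. By Lemma~\ref{notrap}, $S_j\subset W^s(O)$, so all iterates of $P$ are defined almost everywhere. The orbits of $W^s(O)\setminus\bar B$ form an interval, with parameter $|u_2|/|u_1|^r$. The set $S_j$ is parametrized by an open subset of this interval.

\begin{lem}\label{sides}
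Let $r>1$. Let points $z_k\in\M\setminus W^s_\loc(O)$ with $q_2>0$ converge to $z\in W^s_\loc(O)$ with $u_1>0$, and let $k$ be large.
\begin{enumerate}
\item[(a)] If $v_2(z_k)<0$, the next node has type $2$, and $p_1<0$ there.
\item[(b)] If $v_2(z_k)>0$, the next node has type $1$. If also $\nu_2>1-\gamma$, then $p_2>0$ there.
\end{enumerate}
\end{lem}

\begin{proof}
Moving $z$ forward if necessary, we may assume that $|q_2|+|p_2|$ is much smaller than $q_1$. We claim that $q_1p_1$ stays negative as long as $q_2p_2\le0$. While both products are nonpositive, put $g_i=q_i-p_i=|q_i|+|p_i|$. Then $g_i'=-g_i-(\lambda_i^2-1-f_i)q_i$, so $g_2/g_1$ does not increase and stays small. At a zero of $q_1p_1$, however, \eqref{energy} would give $g_1^2\le2r^2g_2^2$. This proves the claim.

In case (a), Lemma~\ref{passage}(a) shows that $q_2$ changes sign in the box, and the claim finishes the proof.

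In case (b), $q_2$ stays positive in the box and along $\Gamma_{2+}$. If $q_1$ vanishes in the box, the claim gives $p_2>0$ there. Suppose that it does not. Since $q_2(z_k)>0$, we have $u_2^0\ge-O(s^r)$. As $\kappa<0$, Lemma~\ref{passage}(a) gives $\xi>0$ and $\limsup\eta/\xi\le0$. So along $\Gamma_{2+}$, after normalizing and passing to a subsequence, $q_1$ converges to a nonzero solution $c_-\chi_--c_+\chi_+$ with $c_\pm\ge0$.

The function $\chi_-$ has a first zero $t_-$. Indeed $e^{-t}(\chi_-+\chi_-')$ decreases from $0$ while $\chi_->0$, and this cannot last forever. The ratio $\chi_+/\chi_-$ increases from $0$, so $\chi_+>0$ up to $t_-$. Hence the limit solution vanishes no later than $t_-$, and the next node has type $1$. Finally, for $\nu_2=1-\gamma$ the function $\chi_-$ is a multiple of $\sinh rt\,\cosh^{\gamma-1}rt$. By Sturm comparison, $t_-<0$ when $\nu_2>1-\gamma$. On $\Gamma_{2+}$ we have $p_2>0$ for $t<0$.
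\end{proof}

Near a point with $u_1\ne0$, the surface $W^s_\loc(O)$ is given in $\M$ by $v_2=0$. We therefore have the following; the case $r=1$ is in Appendix~\ref{equal}.

\begin{cor}\label{two}
The set $S_j$ is a closed one-dimensional submanifold of $\dom P^j$. On its two sides the $(j+1)$-st next node exists and has different types.
\end{cor}

\begin{lem}\label{word}
Under the hypotheses of Lemma~\ref{return}, all orbit segments from $z\in K$ to $Tz$ carry the same nonempty word. In particular, all powers of this word occur.
\end{lem}

\begin{proof}
By the choice of $\delta$, the points of $K$ and $T(K)$ are not nodes. So the word is locally constant on the connected set $K$. It is nonempty by Lemma~\ref{notrap}, applied to a backward orbit from $\mathcal C_\loc$.
\end{proof}

\section{Proof of Theorem B}\label{proofB}

\subsection{Finitely many bound states force minimality}

\begin{lem}\label{minimal}
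Suppose that there are finitely many bound states. Let $\mathcal W$ be an infinite set of words that occur on orbits, closed under taking subwords. Then every word that occurs belongs to $\mathcal W$.
\end{lem}

\begin{proof}
A \emph{cell of depth $j$} is a component of $\dom P^j$. It carries a word of length $j+1$. The bound states cut the interval of orbits of $W^s(O)$ into finitely many pieces. Hence $S_j$ consists of finitely many points and finitely many arcs on which all backward iterates are defined. The same holds for $S_0'=R(S_0)=\Sigma\setminus\dom P^{-1}$, with forward iterates. By Corollary~\ref{two} and induction, there are finitely many cells of each depth.

Inclusion and $P$ define commuting maps $\iota$ and $\pi$ from cells of depth $j+1$ to cells of depth $j$. Let $\mathcal L_j$ consist of the cells of depth $j$ that are, for every $k$, the image under $\iota^k\pi^k$ of a cell with word in $\mathcal W$. By finiteness $\mathcal L_j$ is nonempty, and both $\iota$ and $\pi$ map $\mathcal L_{j+1}$ onto $\mathcal L_j$. Let $C_j$ be the union of the cells in $\mathcal L_j$. Then $C_{j+1}$ is a union of components of $C_j\setminus S_j$, and $P(C_{j+1})$ is a union of components of $C_j\setminus S_0'$.

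The sets $C_j\cap S_0'$ and $P^j(C_j)\cap S_0$ decrease with $j$. Each is a union of some of the finitely many arcs and points above. So both are constant for $j\ge j_0$, say, and then
\begin{equation}\label{stable}
C_j\cap S_0'\subset C_{j+1},\qquad C_j\cap S_j\subset P(C_{j+1}).
\end{equation}

Let $j\ge j_0$, and let $Y$ be a component of $C_j\setminus S_j$ that is not in $C_{j+1}$. Since $\iota$ is onto, $Y$ is a proper part of a cell, so it has a boundary point in $C_j\cap S_j$. By \eqref{stable}, $Y$ meets the open set $P(C_{j+1})$ and misses $S_0'$. Therefore $Y\subset P(C_{j+1})$. It also misses $P(C_{j+2})\subset C_{j+1}$. As $P$ preserves area,
\[
|C_j\setminus C_{j+1}|\le|C_{j+1}\setminus C_{j+2}|\qquad(j\ge j_0).
\]
These numbers have a finite sum, so they all vanish. Up to null sets, $C=C_{j_0}$ therefore equals every later $C_j$ and is $P$-invariant.

The indicator function of $C$ is locally constant on $\dom P^{j_0}$, and that of $P^{j_0}(C)$ is locally constant on $\dom P^{-j_0}$. They agree almost everywhere, so they define one locally constant function on the union of the two domains. This union omits only nodes of bound states, a finite set. Hence $C$ is $\Sigma_1$, $\Sigma_2$ or $\Sigma$, up to a null set. In the first two cases both discs would be invariant, contrary to Corollary~\ref{two}. Thus every cell of depth $j$ lies in $\mathcal L_j$.
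\end{proof}

\begin{cor}\label{criterion}
Suppose that there are finitely many bound states.
\begin{enumerate}
\item[(a)] No nonempty word occurs together with all its powers.
\item[(b)] If $\mathcal W$ is as in Lemma~\ref{minimal}, and the frequency of the letter $1$ in its words tends uniformly to $\rho$ as their length grows, then $\rho=|\Sigma_1|/|\Sigma|$.
\end{enumerate}
\end{cor}

\begin{proof}
If (a) failed, all words would have a common period, so every long word would determine the next letter. But every $S_j$ is nonempty, and this contradicts Corollary~\ref{two}. For (b), integrate the frequency over $\Sigma$.
\end{proof}

\subsection{Construction of a periodic word}

Let $Z=\M\cap\{p=0,\ q_1,q_2>0\}$. This open arc joins the midpoint of $\Gamma_{2+}$ to that of $\Gamma_{1+}$. The next lemma treats the first coupling at which $d_2=0$. It is proved in Appendix~\ref{cubicproof}.

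\begin{lem}\label{cubic}
Let $r\ge1$, $\nu_2=\gamma$ and $\mu_*=2\beta/(r^2+r)$. If $\mu_1=\mu_*$, there is a continuum of bound states. For every $\mu_1$, the manifold $W^u(O)$ and the orbits from $Z$ first meet $\Pin_2$ in the curves
\[
y=\vartheta x^3+O(x^5)\qquad\text{and}\qquad y=\tfrac12\vartheta x^3+O(x^5),
\]
respectively, where $\vartheta$ has the sign of $\mu_*-\mu_1$. If $r=2$, then $4\delta^2\vartheta=2-16\mu_1/\mu_2$.
\end{lem}

\begin{proof}[Proof of Theorem B]
Suppose that there are finitely many bound states. We contradict Corollary~\ref{criterion}(a). Here $r>1$; equal frequencies are treated in Appendix~\ref{equal}.

\smallskip\noindent\emph{Case 1: $\nu_2<\gamma$ or $\nu_2>1-\gamma$.} This case includes all $r<2$. We find a periodic orbit by shooting from $Z$. We claim that near the midpoint of $\Gamma_{2+}$ the first node exists and has
\begin{equation}\label{start}
\text{type $2$ with }p_1>0,\qquad\text{or}\qquad\text{type $1$ with }p_2<0,
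\end{equation}
and that the second alternative occurs only if $\nu_2\ge\gamma$.

Compare the even solution $\chi$ of \eqref{PT}, normalized by $\chi(0)=1$, with $\sech^\gamma rt$, which is the solution for $\nu_2=\gamma$. If $\nu_2>\gamma$, then $\chi$ has a positive zero, and the second alternative holds.

If $\nu_2\le\gamma$, then $\chi>0$ and $e^t(\chi-\chi')$ increases. So the orbit reaches $\Pin_2$ without nodes and with $x>0$. If $\nu_2<\gamma$, then $y>0$ and $y\asymp x$. If $\nu_2=\gamma$, then $r<2$, and $y\asymp x^3$ by Lemma~\ref{cubic}. In both cases
\begin{equation}\label{xy}
y=O(x),\qquad x^{r+1}=o(|y|^{r-1}).
\end{equation}
Define $t_1>0$ by $e^{2t_1}=Mx/|y|$, with $M$ a large constant. For $t\le\min(t_1,\tau)$, Lemmas~\ref{bvp} and~\ref{passage} give
\[
u_1\sim xe^{-t},\qquad v_1\sim ye^t,\qquad u_2\sim\delta e^{-rt}.
\]
By \eqref{xy}, $(u_1,v_1)=o(u_2)$ on this interval. Then \eqref{energy} prevents $q_2p_2$ from vanishing, so $q_2>0>p_2$. In particular the orbit has not left the box, and $t_1<\tau$. At time $t_1$, both $q_1$ and $p_1$ have the sign of $y$.

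If $y<0$, this gives the second alternative in \eqref{start}. If $y>0$, then $q_1$ and $p_1$ stay positive until the exit, and it remains to show that $q_2(\tau)<0$. By \eqref{constraint},
\[
xv_1^\tau=-r^2s^{r-1}(\delta v_2^\tau+\er),\qquad v_1^\tau>0 .
\]
If $|v_2^\tau|=\delta$, this gives $v_2^\tau=-\delta$. If $v_1^\tau=\delta$, then $s\asymp y=O(x)$, so $v_2^\tau\le-cs^{2-r}$ with $c>0$, whereas $u_2(\tau)=O(s^r)$. The claim is proved.

Let $Z'$ be the largest subarc of $Z$, starting at $\Gamma_{2+}$, on which a first node exists. That node depends continuously on the initial point and has constant type. If the type is $1$, then $\nu_2\ge\gamma$, and so $\nu_2>1-\gamma$.

By Lemma~\ref{notrap}, the other end of $Z'$ is either a point of $W^s(O)$ without nodes or the midpoint of $\Gamma_{1+}$. Consider orbits starting near this end. A first node before the box can occur only near $\Gamma_{1+}$, and then it has type $2$ with $p_1<0$. Otherwise Lemma~\ref{sides} applies. In all cases the inequality in \eqref{start} is reversed.

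Hence some orbit from $Z'$ reaches $q_2=p_1=0$ or $q_1=p_2=0$. Modulo reflections it contains two fixed points of $R$, so it is periodic. All powers of its word occur.

\smallskip\noindent\emph{Case 2: $\gamma<\nu_2\le1-\gamma$.} Here $r>2$ and $b_2d_2\ne0$, so Lemma~\ref{word} applies.

\smallskip\noindent\emph{Case 3: $\nu_2=\gamma$ and $r\ge2$.} Now $b_2=-c_2=1$ and $d_2=0$. Put $k=(r+1)/(r-1)\le3$, and on $\Pout_2$ define
\[
\zeta=\frac{(r\delta)^{k-1}\xi}{\eta|\eta|^{k-1}},\qquad
\alpha=\begin{cases}2-16\mu_1/\mu_2,&r=2,\\0,&r>2.\end{cases}
\]
Let $\eta\to0$ while $\zeta$ tends to a finite limit other than $\alpha$. By \eqref{global} and Lemma~\ref{cubic},
\[
x\sim\eta,\qquad y\sim(\alpha-\zeta)(r\delta)^{1-k}\eta|\eta|^{k-1}.
\]
Thus $Q\to\infty$. By Lemma~\ref{passage}(b), the orbit returns to $\Pout_2$ with $\eta'\asymp\eta$ and
\begin{equation}\label{mobius}
\zeta'=\frac1{\alpha-\zeta}+o(1).
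\end{equation}
There is no node along the loop, because $\chi_+>0$. There is exactly one in the box, because $\kappa<0$. It has type $1$ if and only if $xy<0$, that is, if and only if $\zeta'<0$. So the signs along any finite orbit of the M\"obius map in \eqref{mobius} that avoids $0$ and $\infty$ give a word that occurs.

If $\alpha\le-2$, the map has a negative fixed point, and all powers of the letter $1$ occur. Otherwise $\alpha=2\cos\pi\rho$ with $0<\rho<1$. The orbits are then $\zeta_j=Y_{j-1}/Y_j$ with $Y_j=\sin(\pi\rho j+c)$, and the letter $1$ has uniform frequency $\rho$. If $r>2$, then $\rho=\frac12$. If $r=2$, Corollary~\ref{criterion}(b) and \eqref{areas} give
\[
\frac{\rho}{1-\rho}=\frac{8\mu_1}{\mu_2}=1-\cos\pi\rho .
\]
The difference of the outer terms has a positive third derivative on $[0,1)$. So its only zeros are the evident ones, $0$, $\frac13$ and $\frac12$. In every case $\rho$ is rational, and the sequence of letters is periodic.
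\end{proof}

\section{Proof of Theorem C}\label{proofC}

\paragraph{Preliminary setting.}
Assume $r\ne1,2$ and \eqref{nondeg}. Let $n$ be the length of the word in Lemma~\ref{word}. Passing to the next node embeds $K$ properly in one of the two discs, and conjugates $T$ to $F=P^n$. We use this embedding without further mention. The \emph{deep part} of a set is the part where $\ell$ is sufficiently large.

Let $E=\{|w-w_0|\le\epsilon,\ \ell\ge L\}\subset\Pin_2$, which is disjoint from $K$, and let $E_m=T^m(E)$. Since $T$ is injective, the deep parts of $E_1,E_2,\dots$ are disjoint subsets of $K$. Lemma~\ref{passage}(a), with $u_2^0\ne0$, gives the following fact.
\begin{itemize}
\item[$(*)$] An orbit that passes close to a point of $W^s_\loc(O)\setminus\bar B$, without lying on $W^s_\loc(O)$, goes on through the deep parts of $E,E_1,E_2,\dots$. The closer it passes, the deeper it goes and the more nodes it makes near $\bar B$.
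\end{itemize}
In particular $\Sigma\setminus\dom P^k$ is a closed submanifold of $\Sigma$. Its components are properly embedded lines, since each $S_j$ embeds in an interval.

Let $\ell\to\infty$ and $w\to w_*$ in $K$. By Lemma~\ref{passage}, each of the next $n$ nodes converges to a definite point of $\partial\Sigma$. This point is $O$ or a zero of the limiting solution of the variational equation along a loop. The action up to that node converges as well, since a passage through a box of size $\delta'$ contributes $O(\delta'^2)$. The action of one return tends to
\[
A=A_1+A_2\ \text{ if }r<2,\qquad A=A_2\ \text{ if }r>2 .
\]

\paragraph{Admissible arcs.}
We consider compact $C^1$ arcs in $\M$ that contain no nodes, and whose interior points lie on distinct nonperiodic orbits outside $\bar B$. An endpoint is \emph{regular} if it lies in $W^s(O)\setminus\bar B$ and the nearby interior points have more future nodes than it has. Then $(*)$ applies to their orbits. The arc is \emph{admissible} if both endpoints are regular.

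Suppose that the number of future nodes tends to infinity at one end of an arc, and that some other point has only $j$ of them. Then the first point with at most $j$ future nodes is a regular endpoint of the subarc leading to it. We use this observation to produce admissible arcs.

\begin{lem}\label{gap}
An admissible arc has an interior point in $W^s(O)$. So does an arc in $W^u_\loc(O)$ that joins $\Gamma_{2+}$ to a regular endpoint.
\end{lem}

\begin{proof}
Suppose that the arc $J$ has no such point. Then the $k$-th nodes of its interior points form open arcs $G_k$, which are pairwise disjoint. At both ends of $J$ the orbits enter $K$ with $\ell\to\infty$ and $w\to w_*$. So for large $k$ both ends of $G_k$ converge to points of $\partial\Sigma$ that depend only on $k$ modulo $n$.

The symplectic form vanishes on the surface swept out by $J$. By Stokes' formula, $\int_{G_k}p\,dq-\int_Jp\,dq$ is the difference of the limiting actions up to the $k$-th node at the two ends. Both actions grow by $A$ when $k$ grows by $n$. Thus the disjoint arcs $G_k,G_{k+n},G_{k+2n},\dots$ have the same endpoints and the same integral of $p\,dq$.

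If the two endpoints differ, two of these arcs enclose a region of zero area, which is absurd. If they coincide, the arcs are loops enclosing equal positive areas. These regions cannot be nested, so they are disjoint. This contradicts $|\Sigma|<\infty$.
\end{proof}

\begin{lem}\label{lines}
Let $J$ be admissible. There are $m\ge2$ and disjoint properly embedded lines $G,G'\subset\Sigma$, lying on forward orbits from $J$, with the following properties.
\begin{enumerate}
\item[(a)] Both miss the deep parts of $E_{m-1}$ and $E_{m+1}$. The line $G$ separates these two sets, and $G'$ does not.
\item[(b)] For every $k$ and every neighborhood $U$ of $\bar B$, the two ends of $G$ can be joined to the two ends of $G'$ by paths in $\Sigma$ whose forward orbits stay in $U$ for at least $k$ nodes. We call these paths \emph{gates}.
\end{enumerate}
\end{lem}

\begin{proof}
Fix one endpoint of $J$. Let $I_k$ be the largest open subarc adjacent to it whose points have at least $k$ future nodes, and let $G_k$ be the set of their $k$-th nodes. For large $k$ both endpoints of $I_k$ have fewer than $k$ nodes. So they are regular, and $G_k$ is a properly embedded line.

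Call $k$ minus the number of nodes of the second endpoint the \emph{age} of the second end. By Lemma~\ref{gap}, $I_k\ne I_{k-1}$ infinitely often, and each time the age is $1$.

Choose $k_0$ so that the first end of $G_{k_0+mn}$ is a ray $\rho_m\subset E_m$; then $\rho_{m+1}=T\rho_m$. For infinitely many $m$ the second end has age at most $n$. Among these choose a large $m$ and an $m'\ge m+2$ whose second ends have the same age $j$ and approach $W^s_\loc(O)$ from the same side. Let $G$ and $G'$ be the corresponding lines.

The first ends can be joined deep in $K$. To join the second ends, follow their orbits to a section $u_1=\mathrm{const}>0$ in the box, with coordinates $(u_2,v_2)$. There they converge to points of $\{u_2>0,\ v_2=0\}$ from the same side. Join them by a segment and take the $j$-th node of each of its points. By $(*)$ this proves (b).

Since $T$ preserves orientation, it preserves the order of disjoint rays across the strip $K$. So the rays $\rho_1,\rho_2,\dots$ are arranged monotonically. Deep points of $E_{m\pm1}$, and deep points between $\rho_{m-1}$ and $\rho_{m+1}$, have stayed near $\bar B$ during their last $2n$ nodes. Points of the second ends have not. So both lines miss the deep parts of $E_{m\pm1}$, and there is a deep path from $\rho_{m-1}$ to $\rho_{m+1}$ that crosses $G$ once and misses $G'$. This proves (a).
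\end{proof}

\begin{prop}\label{connect}
If $J$ and $J'$ are admissible, some orbit passes through $J$ and later through $R(J')$.
\end{prop}

\begin{proof}
Take $G,G'$ for $J$. Closing them by gates that tend to $\partial\Sigma$ gives a sequence of closed curves in one disc. After passing to a subsequence, their winding numbers modulo $2$ converge at each point off $G\cup G'$. Let $D$ be the open set where the limit is odd. Its boundary lies in $G\cup G'$. It has three properties.

\emph{(1) $D$ contains the deep part of $E_{m-1}$ or of $E_{m+1}$.} This is Lemma~\ref{lines}(a).

\emph{(2) If a point of $D$ is the $k$-th past node of a point of $R(J')$, with $k$ large, then the proposition holds.} The $k$-th past nodes of $R(J')$ form properly embedded lines. The line through the given point must meet our closed curves, because it leaves every compact set. It misses the gates if their orbits stay away from $R(J')$ for $k+1$ nodes. So it meets $G\cup G'$.

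\emph{(3) Every component of $\dom P^k$ that meets $D$ also meets $G\cup G'$.} This is clear if the component is a whole disc. Otherwise join its point of $D$, within the component, to one of its boundary lines. Choose a closed curve of the sequence, with odd winding number about that point, whose gates miss this path and this line. Continue the path inside the component, parallel to the line and avoiding the gates, until the winding number is zero. It must have crossed $G\cup G'$.

Construct the same set for $J'$, and let $D'$ be its image under $R$. By Theorem B there is a bound state outside $B$. By $(*)$, its time reversal and (1), an open set of orbits near that bound state runs from $D'$ to $D$. By Poincar\'e recurrence there are $z\in D$ and a large $k$ with $P^kz\in D'$.

By (3) there is a path in $\dom P^k$ from $z$ to $G\cup G'$ that lies in $D$ except for its endpoint. Suppose that the proposition fails. The image of the endpoint under $P^k$ lies on a forward orbit from $J$. By (2), with time reversed, it is not in $D'$. Nor is it in $\partial D'$, which lies on backward orbits from $R(J')$. So the image of the path meets $\partial D'$ at the image of a point of $D$. This contradicts (2).
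\end{proof}

\paragraph{Symmetric points.}
Call a point of $\M\setminus\bar B$ \emph{symmetric} if $q_1p_1=q_2p_2=0$. Modulo reflections it is fixed by $R$. So an orbit of $W^u(O)$ with a symmetric point is a bound state, and an orbit of $W^u(B)$ with one is super-homoclinic.

\begin{lem}\label{homotopy}
Let $X\subset K$ be connected, with $\ell$ unbounded on $X$. Suppose that no forward orbit from $X$ tends to $O$ or contains a symmetric point. Then the closure of the union of these forward orbits misses $W^s(B)$.
\end{lem}

\begin{proof}
The map $\Theta=([q_1:p_1],[q_2:p_2])$ takes $\M\setminus\bar B$ to a torus, on which $R$ acts as $-1$. The symmetric points are the preimages of the four fixed points. So the other points map to the quotient $N$, a sphere with four punctures. Nonsymmetric nodes map to two disjoint open edges of $N$. An orbit segment between consecutive nodes, without symmetric points, defines a homotopy class of paths between these edges. The class is a locally constant function of the segment.

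For deep $z\in K$, the segment from $z$ to $Tz$ has no symmetric point. Otherwise reflection about that point would carry the nearest loop of type $2$ to the loop ending at $z$ or at $Tz$. Along both loops $q_1$ is nearly a multiple of the same solution $\chi_\pm(t)$. This solution is not proportional to $\chi_\pm(-t)$, because $a_2d_2\ne0$.

Hence orbits in the deep part of $K$ follow one $n$-periodic sequence of classes. Since $X$ is connected and reaches arbitrarily deep, every forward orbit from $X$ follows this sequence forever. So any $n$ consecutive classes on such an orbit multiply to a conjugate of one element $g\in\pi_1(N)$. We have $g\ne1$, because $g$ lifts to a loop on the torus that crosses the circles $q_i=0$ a total of $n$ times, each circle always in the same direction.

An orbit that comes close enough to a point of $W^s(B)$ contains the $R$-image of $n$ such consecutive segments, and these give a conjugate of $g^{-1}$. But in the free group $\pi_1(N)$ no nontrivial element is conjugate to its inverse.
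\end{proof}

\paragraph{The action of a blocking orbit.}

\begin{lem}\label{action}
If $W^u(B)$ meets neither $W^s(O)$ nor $W^s(B)$, then $F$ has a fixed point in $\Sigma$ whose action over one return equals $A$.
\end{lem}

\begin{proof}
The iterates of $\mathcal C_\loc$ form an injective $C^1$ curve $\mathcal C\subset\Sigma$. Parametrize it by $c(\theta)$, $\theta\in\mathbb R$, so that $F(c(\theta))=c(\theta+1)$.

\emph{Step 1: compactness.} By Lemma~\ref{homotopy}, the closure of $W^u(B)$ misses $W^s(B)$. We show that it also misses $W^s(O)\setminus\bar B$. If not, then by $(*)$ one of the $n$ curves $P^i(\mathcal C)$ meets every $E_m$ arbitrarily deep. On the other hand, the number of nodes on $W^u(O)$ tends to infinity at $\Gamma_{2+}$. So Theorem B, Lemma~\ref{gap} and the observation before that lemma give an admissible arc in $W^u_\loc(O)$. Its line $G$ from Lemma~\ref{lines} is disjoint from $W^u(B)$ and separates two of the sets $E_m$. This is a contradiction.

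Suppose now that $c(\theta_k)$ approaches $\bar B$ with $\theta_k\to+\infty$. Take a small compact neighborhood $U$ of $\bar B$ that misses $c([0,1])$. The last points at which these orbits enter $U$ accumulate at a point of $\partial U$ whose forward orbit stays in $U$. By Theorem A this point lies in $W^s(O)\cup W^s(B)$, which we have excluded.

So the limit set $\Lambda$ of $c(\theta)$ as $\theta\to+\infty$ is a compact connected subset of $\dom F$, and $F(\Lambda)=\Lambda$. It misses $\mathcal C$, because backward iterates on $\mathcal C$ tend to $\partial\Sigma$.

\emph{Step 2: crosscuts.} In the disc containing $\mathcal C$, let $\Omega$ be the component of the complement of $\mathcal C\cup\Lambda$ that is adjacent to $\partial\Sigma$. It is simply connected, and $\mathcal C$ is a slit in it. Under a Riemann map, the left side of $\mathcal C$ corresponds to an open arc of the unit circle. Consider small circular crosscuts about the end $\theta=+\infty$ of that arc. By Wolff's length--area lemma \cite[Proposition 2.2]{Pom}, some sequence of them, with radii tending to zero, has images $\omega_k$ whose lengths tend to zero.

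The crosscut $\omega_k$ starts at a point $c(\theta_k)$, with $\theta_k\to\infty$. It cuts off a domain $V_k\subset\Omega$ that borders the left side of $c((\theta_k,\infty))$, and $|V_k|\to0$. For large $k$ a fixed slit collar of $\partial\Sigma$ lies outside $V_k$. So $\overline V_k$ is compact in $\Sigma$, and its boundary lies in $\dom F$. The complement of $\dom F$ consists of properly embedded lines. Hence $\overline V_k\subset\dom F$.

The map $F$ preserves orientation and the set $\mathcal C\cup\Lambda$. So $F(V_k)$ is the domain cut off in the same way by $F(\omega_k)$, which enters $V_k$ from $c(\theta_k+1)$. If $F(\omega_k)$ missed $\omega_k$, then $F(V_k)$ would be a subset of $V_k$ of smaller area. So the two crosscuts meet. Their parts up to the first meeting point, together with $c([\theta_k,\theta_k+1])$, bound a domain in $V_k$. Therefore
\begin{equation}\label{limit}
|F(c(\theta_k))-c(\theta_k)|\to0,\qquad \int_{c([\theta_k,\theta_k+1])}p\,dq\to0 .
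\end{equation}

\emph{Step 3: the action.} Let $\mathcal A(z)$ be the action from $z$ to $Fz$. By Stokes' formula, $\mathcal A(c(\theta))-\int_{c([\theta,\theta+1])}p\,dq$ is independent of $\theta$. Let $\theta\to-\infty$. The first term tends to $A$. The integral tends to zero: this is clear on the section $\Pin_2$, and passing to $\Sigma$ adds the difference of two actions with the same limit. So the constant is $A$. By \eqref{limit}, any limit point of $c(\theta_k)$ is a fixed point with $\mathcal A=A$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Neither $\Sigma$ nor $A$ depends on $\beta$. For each $j\ge1$, consider the pairs $(\beta,z)$ such that $P^jz=z$ and the action from $z$ to $P^jz$ equals $A$. They form a real analytic subset of an open set in $(0,\infty)\times\Sigma$, hence a countable union of connected analytic manifolds. Along a smooth family of closed orbits of zero energy, the first variation of the action is
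\[
d\mathcal A=-\Bigl(\frac12\int q_1^2q_2^2\,dt\Bigr)d\beta .
\]
The integral is positive, so $\beta$ is constant on each of these manifolds. Thus only countably many $\beta$ occur. Discard them, together with those violating \eqref{nondeg}.

(i) By Lemma~\ref{action}, $W^u(B)$ meets $W^s(B)$ or $W^s(O)$. In the second case, points of $W^s(O)$ occur arbitrarily deep on $\mathcal C_\loc$, where the number of future nodes tends to infinity. So $\mathcal C_\loc$ contains an admissible arc $J$, within one fundamental domain of $T$. By Proposition~\ref{connect}, some orbit meets both $J\subset W^u(B)$ and $R(J)\subset W^s(B)$.

(ii) The segment $\{\xi=0,\ \eta>0\}$ of $W^u_\loc(O)\cap\Pout_2$ gives, after one return, a ray $\rho\subset K$. Let $X$ be any deep subray. By Section~\ref{loops}, the iterates $T^j(X)$ accumulate on all of $\mathcal C_\loc$. So the forward orbits from $X$ accumulate on the super-homoclinic orbit, which lies in $W^s(B)$. By Lemma~\ref{homotopy}, one of them tends to $O$ or has a symmetric point. In either case it is a bound state.

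Thus $\rho$ contains arbitrarily deep points of $W^s(O)$, and hence arbitrarily deep admissible arcs $J$. Proposition~\ref{connect} gives a bound state through $J$ and then $R(J)$. If $J$ is deep enough, this orbit stays in $U$ from $t=-\infty$ through $N$ returns to $K$, where it obeys the unstable code. The final half-orbit is handled by reversibility.
\end{proof}

\appendix

\section{Proof of Lemma \ref{cubic}}\label{cubicproof}

Let $\mu_1=\mu_*$, so that $2\beta=\mu_1(r^2+r)=\mu_2(\gamma^2+\gamma)$. We use the following elementary reduction, which we do not claim to be new:
\[
q_1'=mq_1,\qquad q_2'=rmq_2,\qquad m'=-\tfrac12(\mu_1q_1^2+\gamma\mu_2q_2^2).
\]
This system preserves $m^2+\frac12(\mu_1q_1^2+\gamma^2\mu_2q_2^2)$. Differentiation shows that on the level $1$ its solutions satisfy \eqref{ode}. Since $m$ decreases from $1$ to $-1$, they are even bound states. There is one for each value of $q_2/q_1^r$.

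For general $\mu_1$, let $\phi$ be the profile of $\Gamma_{2+}$, and put $\chi=(2\cosh rt)^{-\gamma}$. As in a Melnikov computation (compare \cite{YY}), expand the orbits of $W^u(O)$ near $\Gamma_{2+}$, normalized by $p_2(0)=0$:
\[
q_1=h\chi+h^3\chi_3+\cdots,\qquad q_2=\phi+h^2\phi_2+\cdots .
\]
The coefficients decay as $t\to-\infty$ and satisfy
\[
\phi_2''=(r^2-3\mu_2\phi^2)\phi_2-\beta\chi^2\phi,\qquad
\chi_3''=(1-\beta\phi^2)\chi_3-\mu_1\chi^3-2\beta\phi\phi_2\chi .
\]
The condition $\phi_2'(0)=0$ determines $\phi_2$, because the decaying homogeneous solution is $\phi'$ and $\phi''(0)\ne0$. So $\phi_2$ does not depend on $\mu_1$. Multiply the second equation by $\chi$ and integrate. Since $\chi_3'(0)=0$ when $\mu_1=\mu_*$, we obtain
\[
I:=\chi(0)\chi_3'(0)=-\int_{-\infty}^0(\mu_1\chi^4+2\beta\phi\phi_2\chi^2)\,dt=(\mu_*-\mu_1)\int_{-\infty}^0\chi^4\,dt .
\]
Thus on the section $p_2=0$ we have, up to $O(h^5)$, that $\chi(0)p_1=Ih^3$ on $W^u(O)$. By reversibility $\chi(0)p_1=-Ih^3$ on $W^s(O)$. On $Z$ we have $p_1=0$.

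Let $\Gamma_{2+}$ reach $\Pin_2$ at time $t_0$. Then $x\sim he^{-t_0}$. The coordinate $y$ vanishes on $W^s(O)$. The Wronskian with $\chi$ is constant for solutions of \eqref{PT}, so the linear part of $y$ is $\frac12e^{t_0}\chi(0)p_1$. This gives both expansions, with $\vartheta=e^{4t_0}I$.

For $r=2$ we have $\mu_*=\mu_2/8$ and $\int_{-\infty}^0\chi^4\,dt=\frac18$. Also $u_2=\sqrt{32/\mu_2}\,e^{-2t}$ on the loop, so $\delta^2e^{4t_0}=32/\mu_2$. Hence $4\delta^2\vartheta=2-16\mu_1/\mu_2$. \qed

\section{Proof of Theorem B for equal frequencies}\label{equal}

Let $r=1$. Lemmas~\ref{bvp}, \ref{notrap} and~\ref{cubic} remain valid. We need two facts about the passage near $O$.

First, \eqref{constraint} now reads $u^0\cdot v^\tau=\er$. Consider orbits approaching a point of $W^s_\loc(O)$ with $u_1^0,u_2^0>0$. In the limit $v^\tau$ is parallel to $\pm(-u_2^0,u_1^0)$, with the sign of $v_2(0)$. So exactly one component changes sign, and which one depends on the side. This proves Corollary~\ref{two}, and with it Corollary~\ref{criterion}. At a node of type $1$ we have $v_2/u_2\to(u_1^0/u_2^0)^2$. Hence $p_2>0$ there if $u_2^0<u_1^0$.

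Second, consider orbits entering through $\Pin_1$ with $u_1=\delta$ and $(x,y)\to0$. They leave along $\Gamma_{2\pm}$, with $|y|\sim\delta s$ and $\xi\sim\delta s$. At a zero of $q_1$ in the box, \eqref{traj} gives $|v_2/u_2|\to\infty$, so $q_2p_2>0$ there. Normalization does not change the resonant cubic terms of \eqref{ode}. These terms and the equation $H=0$ give
\[
\tilde v_1'=-\tfrac12\beta s\,\tilde u_1\tilde v_2^2+O(s|\tilde v_1|+s^2),\qquad
v_1(0)=-\delta^{-1}xy\,(1+O(\delta^2))+O(y^2).
\]
Consequently
\begin{equation}\label{log}
\eta=(1+o(1))\,v_1(0)/s-\bigl(\tfrac12\beta\delta^3+o(1)\bigr)\tau s .
\end{equation}
If $x=O(y)$, then $\eta/\xi\to-\sgn(\beta)\,\infty$; this holds for either sign of $\beta$. If $\beta>0$, the same limit holds when $y>0$ and $q_2>0$ at the entry point.

Suppose that there are finitely many bound states. We may assume $\mu_2\le\mu_1$.

\emph{Case 1: $\nu_1,\nu_2\notin\mathbb Z$.} Then $d_1d_2\ne0$. By \eqref{log} and its analogue with the indices exchanged, orbits of $W^u(O)$ close to $\Gamma_{1+}$ alternate between the two types of loops for as long as we wish. They always leave with $\xi=o(\eta)$, and in each passage the component of the preceding loop changes sign. So all powers of a nonempty word occur.

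\emph{Case 2: $\nu_2\ge1$ and $\mu_2<\mu_1$.} We shoot from $Z$ as in Section~\ref{proofB}. Near $\Gamma_{2+}$ the first node has type $1$ with $p_2<0$. For $\nu_2>1$ this follows from Sturm comparison. For $\nu_2=1$, Lemma~\ref{cubic} gives $y<0$ and $y\asymp x^3$, and the argument after \eqref{xy} applies unchanged.

If $Z'$ ends at $\Gamma_{1+}$, the second fact gives $p_2>0$ near that end. Otherwise it ends at a positive bound state. On this state $\mathcal J=q_1p_2-q_2p_1$ vanishes at $t=0$ and at $t=\infty$, and
\[
\mathcal J'=q_1q_2\bigl[(\beta-\mu_2)q_2^2-(\beta-\mu_1)q_1^2\bigr],\qquad (q_2/q_1)'=\mathcal J/q_1^2 .
\]
Since $\beta\ge\mu_2$, a nonzero initial value of the bracket would keep its sign, and $\mathcal J$ would be strictly monotone. So the bracket vanishes initially, and $q_2/q_1$ is a constant less than $1$. The first fact gives $p_2>0$ near this end. In both cases there is a periodic orbit.

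\emph{Case 3: $\mu_1=\mu_2=\mu$ and $\nu_2\in\mathbb Z$.} If $\nu_2=1$, the system is invariant under rotations and has a continuum of bound states. Otherwise rotate $q$ by $\pi/4$. The result has the form \eqref{ode}, with both self-couplings equal to $(\mu+\beta)/2$ and with coupling $(3\mu-\beta)/2$. If $\nu_2=2$ it decouples, and again there is a continuum.

If $\nu_2\ge3$, the new coupling is negative. The solution of the variational equation that decays at $-\infty$ is then positive and unbounded. By \eqref{log}, there are orbits that alternate arbitrarily long between the two positive loops of the rotated system. In the original variables each passage has exactly one node, of type $2$. So all powers of that letter occur.

Each case contradicts the finiteness assumption, directly or through Corollary~\ref{criterion}(a). \qed

\end{document}
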